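\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cn}[1]{\mathsf{#1}}
\newcommand{\bool}{\cn{bool}}
\newcommand{\true}{\cn{true}}
\newcommand{\false}{\cn{false}}
\newcommand{\False}{\cn{False}}
\newcommand{\ok}{\ \cn{ok}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}{\mathrm{val}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rn}[1]{\textup{(#1)}}

\title{Logical and Equational Consistency of Rewriting\\ in the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

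\begin{abstract}
User-defined rewrite rules make a proof assistant more convenient, but they can make its logic inconsistent. Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz proved that complete definitions by rewriting are consistent, provided that the resulting calculus is strongly normalizing and confluent and has subject reduction and unique types. Later criteria avoid normalization by asking for a proof of every rule.

We give a necessary and sufficient condition. Suppose that every function symbol is made total by some of its rules, and add an arbitrary set of further rules on objects. The resulting extension of the calculus of constructions, with inductive families, large elimination and universes, is logically consistent if and only if $\true$ and $\false$ are not convertible. The further rules need not be terminating, confluent or provable. For rules on types the answer depends on impredicativity. In the predicative calculus confluence suffices, whereas in the calculus of constructions one orthogonal rule can give a contradiction.
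\end{abstract}

\section{Introduction}

A proof assistant based on type theory identifies terms up to conversion, so an equation that belongs to conversion can be used at no cost. For this reason Agda and Coq (now Rocq) let the user declare rewrite rules~\cite{CTW21,LGTW24}. Such declarations can destroy the logic, and one would like to know exactly which of them are harmless.

The classical answer goes through normal forms. Blanqui~\cite{Bla05} derived consistency from normalization, confluence and conditions on the function symbols. Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz~\cite{WC08} proved that an environment made of inductive definitions and complete definitions by rewriting is consistent, and gave an algorithm for checking completeness. Their theorem assumes four properties of the calculus with \emph{all} the rules added: subject reduction, uniqueness of types, strong normalization and confluence. Their algorithm needs a fifth, preservation of reducibility. Strong normalization already fails for a rule as innocent as commutativity.

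A more recent approach drops normalization and asks instead that the rules be provable equalities~\cite{CTW21}, or that the symbols be instantiated by terms satisfying them~\cite{LW26}. Each rule then needs a justification of its own.

In this paper we show that none of this is necessary for rules on objects, that is, on terms whose types have sort $*$. We call an environment \emph{total} if each function symbol has a set of \emph{basic} rules which cover all cases and whose recursive calls decrease. The environment may also contain any set of \emph{additional} rules on objects, on which we impose no condition. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{A total environment is logically consistent if and only if $\true$ and $\false$ are not convertible in the empty context. In that case every closed term of an inductive type is convertible to a constructor term.}
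\end{quote}
Thus logical consistency reduces to one question about conversion. Confluence is one way to answer it, and then neither termination nor a proof of the additional rules is required.

We also ask whether additional rules on \emph{types} can be allowed, at least when they are confluent. They can in the predicative calculus (Theorem~\ref{thm:pred}). They cannot in the calculus of constructions (Proposition~\ref{prop:counter}).

Our framework differs from that of~\cite{WC08}, so the main theorem does not formally contain theirs. They treat every pure type system and every complete definition for which the four properties can somehow be established. We treat the calculus of constructions and its predicative and impredicative variants with universes, and we give explicit conditions on the basic rules. Moreover, since subject reduction is not available, our conversion is a typed judgement.

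\section{Basic and Additional Rules}\label{sec:informal}

Let us first describe informally the definitions that we want to accept. The division of rules into basic and additional ones is taken from~\cite{WC10}.
\begin{verbatim}
  Symbol + : nat -> nat -> nat
  Basic rules
    O + y        -->  y
    (S x) + y    -->  S (x + y)
  Additional rules
    x + O        -->  x
    x + (S y)    -->  S (x + y)
    x + (y + z)  -->  (x + y) + z
    x + y        -->  y + x
\end{verbatim}
The basic rules form an ordinary definition by structural recursion. The additional rules only enlarge conversion, and because of the last one the system does not terminate.

Suppose that we had added the false rule $x+y\lra x$. Then $\cn{O}+\cn{S\,O}$ would be convertible both to $\cn O$ and to $\cn{S\,O}$, and a test for zero would convert $\true$ to $\false$. The theorem says that every inconsistent set of additional rules is exposed by such a conversion.

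This is not evident, because the rules also change the set of well-typed terms. They let us write new proofs and new functions, which can be substituted into the rules in their turn. Under a false hypothesis they may identify all types, and so make looping terms typable. We therefore do not analyze reductions. We build a model from closed terms modulo the \emph{whole} conversion, in which the additional rules hold by construction. The work lies in showing that the basic rules can still be used to define functions in that model.

\section{Pure Type Systems with Additional Rules}\label{sec:pts}

Fix $N\in\{1,2,\dots,\omega\}$. The sorts are $s_i$ for natural numbers $i\le N$, and we write $*$ for $s_0$. A product of a family in $s_j$ over a type in $s_i$ has sort $s_{i\sqcup j}$. In the \emph{predicative} calculus $i\sqcup j=\max(i,j)$. The \emph{impredicative} calculus differs only in that $i\sqcup0=0$. The calculus of constructions is the impredicative calculus with $N=1$. Until Section~\ref{sec:types} everything applies to all these calculi. Pseudoterms are given by
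\[
t ::= x \mid h \mid s_i \mid t\,t \mid \lambda x{:}t.\,t \mid \Pi x{:}t.\,t,
\]
where $h$ is a constant. Substitutions are written postfix.

An \emph{environment} $E$ consists of a \emph{signature} $\Sigma$ and a set $R$ of \emph{additional rules}. The signature is a finite sequence of declarations, which introduce typed constants and \emph{basic rules} $\Delta\vdash l\lra r:B$. An additional rule is any triple $\Delta\vdash l\lra r$ of a context and two pseudoterms with free variables in $\Delta$. It need not be well typed, and $R$ may be infinite. Judgements \emph{over} an initial part of $\Sigma$ use only the constants and basic rules of that part, but they may use all of $R$.

The rules are given in Figure~\ref{fig:rules}. There is one main judgement $\Gamma\vdash t\equiv u:A$, and $\Gamma\vdash t:A$ abbreviates $\Gamma\vdash t\equiv t:A$. We write $\Gamma\vdash\delta:\Delta$ if $\Gamma\vdash x\delta:B\delta$ for all $x{:}B$ in $\Delta$. Typing and conversion of tuples are defined componentwise in the same way. The environment is \emph{consistent} if no closed term has type $\Pi x{:}{*}.\,x$.

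\begin{figure}[t]
\centering\small
\begin{gather*}
\frac{}{\epsilon\ok}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\ok}\qquad
\rn{Var}\ \frac{\Gamma\ok\quad h{:}A\text{ in }\Gamma\text{ or }\Sigma}{\Gamma\vdash h:A}\qquad
\rn{Ax}\ \frac{\Gamma\ok}{\Gamma\vdash s_i:s_{i+1}}\\[1ex]
\rn{Prod}\ \frac{\Gamma\vdash A\equiv A':s_i\quad\Gamma,x{:}A\vdash B\equiv B':s_j}
{\Gamma\vdash\Pi x{:}A.B\equiv\Pi x{:}A'.B':s_{i\sqcup j}}\qquad
\rn{Abs}\ \frac{\Gamma\vdash A\equiv A':s\quad\Gamma,x{:}A\vdash t\equiv t':B}
{\Gamma\vdash\lambda x{:}A.t\equiv\lambda x{:}A'.t':\Pi x{:}A.B}\\[1ex]
\rn{App}\ \frac{\Gamma\vdash t\equiv t':\Pi x{:}A.B\quad\Gamma\vdash u\equiv u':A}
{\Gamma\vdash t\,u\equiv t'u':B[u/x]}\qquad
\rn{Beta}\ \frac{\Gamma,x{:}A\vdash t:B\quad\Gamma\vdash u:A}
{\Gamma\vdash(\lambda x{:}A.t)\,u\equiv t[u/x]:B[u/x]}\\[1ex]
\rn{Sym}\ \frac{\Gamma\vdash t\equiv u:A}{\Gamma\vdash u\equiv t:A}\qquad
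\rn{Trans}\ \frac{\Gamma\vdash t\equiv u:A\quad\Gamma\vdash u\equiv v:A}{\Gamma\vdash t\equiv v:A}\\[1ex]
\rn{Conv}\ \frac{\Gamma\vdash t\equiv u:A\quad\Gamma\vdash A\equiv B:s}{\Gamma\vdash t\equiv u:B}\qquad
\rn{Rew}\ \frac{\Gamma\vdash\delta:\Delta\quad\Gamma\vdash l\delta:A\quad\Gamma\vdash r\delta:A}
{\Gamma\vdash l\delta\equiv r\delta:A}
\end{gather*}
\caption{Typing and conversion. Rules \rn{Abs}, \rn{App} and \rn{Beta} also have the premises $\Gamma\vdash A:s$ and $\Gamma,x{:}A\vdash B:s'$. In \rn{Rew}, either $\Delta\vdash l\lra r:B$ is a basic rule and $A=B\delta$, or $\Delta\vdash l\lra r$ is an additional rule and there is the further premise $\Gamma\vdash A:*$.}
\label{fig:rules}
\end{figure}

The following lemma contains all the syntactic metatheory that we need.

\begin{lem}\label{lem:struct}
Weakening and conversion of the context are admissible. Suppose that $\Gamma\vdash t\equiv u:A$, and that $\Gamma'\vdash\sigma:\Gamma$ and $\Gamma'\vdash\sigma':\Gamma$ are convertible substitutions into a well-formed context $\Gamma'$. Then $\Gamma'\vdash t\sigma\equiv u\sigma':A\sigma$.
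\end{lem}
\begin{proof}
By the usual inductions on derivations, first for $\sigma=\sigma'$ and then in general. Rule \rn{Rew} is stable under substitution. Its premises type both sides, so the induction hypothesis applies to each side.
\end{proof}

\paragraph{Inductive definitions.}
An inductive definition of \emph{level} $\ell<N$ declares a block of types and their constructors,
\[
I:\Pi P.\,\Pi\Theta_I.\,s_\ell,\qquad\qquad c:\Pi P.\,\Pi Z_c.\,I\,\vec p\,\vec w_c .
\]
The contexts $P$, $\Theta_I$ and $Z_c$ declare the parameters $\vec p$, the indices $\vec y$ and the arguments $\vec z$. The context $Z_c$ consists of a part $Z^0_c$ followed by \emph{recursive} arguments $z:\Pi Y_z.\,I_z\,\vec p\,\vec v_z$, with $I_z$ in the block. We require that $P,\Theta_I$ be well formed, that $P,Z^0_c\vdash\vec w_c:\Theta_I$, and that $P,Z^0_c,Y_z\vdash\vec v_z:\Theta_{I_z}$, all over the preceding signature. This is strict positivity, with the recursive arguments listed last.

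The definition is \emph{bounded} if all types in the contexts $Z^0_c$ and $Y_z$ have sorts $s_j$ with $j\le\ell$. Unbounded definitions are allowed only in the impredicative calculus, and only for $\ell=0$.

As in the calculus of inductive constructions, bounded types come with large case analysis. For each $j\le\ell$, the definition of a bounded type $I$ is followed by the \emph{case symbols}
\begin{align*}
\cn{Case}_{I,j}&:\Pi P.\,\Pi(B_c:\Pi Z_c.\,s_j)_c.\,\Pi\Theta_I.\ I\,\vec p\,\vec y\to s_j,\\
\cn{case}_{I,j}&:\Pi P.\,\Pi(M:\Pi\Theta_I.\,I\,\vec p\,\vec y\to s_j).\,
\Pi(b_c:\Pi Z_c.\,M\,\vec w_c\,(c\,\vec p\,\vec z))_c.\,\Pi\Theta_I.\,\Pi x{:}I\,\vec p\,\vec y.\ M\,\vec y\,x,
\end{align*}
with the basic rules
\[
\cn{Case}_{I,j}\,\vec p\,\vec B\,\vec w_c\,(c\,\vec p\,\vec z)\lra B_c\,\vec z,\qquad
\cn{case}_{I,j}\,\vec p\,M\,\vec b\,\vec w_c\,(c\,\vec p\,\vec z)\lra b_c\,\vec z .
\]
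Every signature begins with $\bool$ and the empty type $\False$, both of level $0$.

\section{Total Definitions}\label{sec:total}

In this section we say which function symbols may be declared. Coverage is checked by splitting, as in~\cite{Coq92,WC08}, with unification steps like those of~\cite{GMM06}. Recursion is checked by the size-change principle~\cite{LJB01}.

Consider a block of new symbols $f:\Pi\Xi_f.\,T_f$, with $\Xi_f\vdash T_f:s$. We call $f$ \emph{small} if $s=*$, and \emph{large} otherwise. All judgements in the next three definitions are over the signature preceding the block.

\begin{defi}[Goal]
A \emph{goal} for $f$ consists of
\begin{itemize}
\item a context $\Delta$ and a tuple $\Delta\vdash\vec t:\Xi_f$;
\item a finite set of \emph{equations} $(a:A)\doteq(b:B)$, where $a:A$ and $b:B$ hold in $\Delta$, and $A$ and $B$ have sorts;
\item a finite set of \emph{records} $(c,\vec p,\vec a)$, where $c$ is a constructor and $\Delta\vdash\vec p\,\vec a:P,Z_c$.
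\end{itemize}
The \emph{initial goal} has the context $\Xi_f$, the tuple of its variables, and no equations or records.
\end{defi}

The records remember which splittings have been made. We omit the types in an equation when they are the evident ones, and we read equations between tuples componentwise.

\begin{defi}[Cover]\label{def:cover}
A \emph{cover} of $f$ is a finite tree of goals whose root is the initial goal. Each node is either a \emph{leaf}, which has no equations, or is expanded by one of the following steps.
\begin{description}
\item[Split.] Let $x:I\,\vec p\,\vec u$ be in $\Delta$, with $\Delta\vdash\vec p\,\vec u:P,\Theta_I$, and let $I$ be bounded or $f$ small. There is one child for each constructor $c$ of $I$. It has the new variables $\vec z:Z_c[\vec p]$, the new equations $\vec u\doteq\vec w_c[\vec p,\vec z]$ and $x\doteq c\,\vec p\,\vec z$, and the new record $(c,\vec p,\vec z)$.
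\item[Solve.] Let $\Delta=\Delta_1,x{:}A,\Delta_2$ and $\Delta_1\vdash a:A$, and let $(x:A)\doteq(a:A)$ or its converse be an equation. Remove $x$ and this equation, and apply $[a/x]$ to the rest of the goal.
\item[Delete.] Remove an equation $(a:A)\doteq(a:A)$.
\item[Inject and Clash.] Let $c\,\vec p\,\vec a\doteq c'\,\vec p\,\vec b$ be an equation, where $c,c'$ are constructors of a bounded type $I$, the argument tuples are well typed, and $\Delta\vdash\vec w_c[\vec p,\vec a]\equiv\vec w_{c'}[\vec p,\vec b]:\Theta_I[\vec p]$. If $c=c'$, replace the equation by $\vec a\doteq\vec b$. If $c\ne c'$, the node has no children, and it does not count as a leaf.
\item[Convert.] Reorder $\Delta$, or replace a type in $\Delta$, or a term or type in an equation, by a convertible one. The result must be a goal.
\end{description}
\end{defi}

At a leaf we give a right-hand side. We type it with its recursive calls abstracted, in the way that induction hypotheses are abstracted in a recursor.

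\begin{defi}[Covered definition]\label{def:covered}
A \emph{covered definition} gives a cover for each symbol $f$ of the block. For each leaf, with context $\Delta$ and tuple $\vec t$, it gives a list of \emph{calls}
\[
h_j:\Pi Y_j.\,T_{g_j}[\vec u_j],\qquad\text{where }\ \Delta,h_1,\dots,h_{j-1},Y_j\vdash\vec u_j:\Xi_{g_j}\qquad(1\le j\le m)
\]
and $g_j$ belongs to the block, and a term $\Delta,h_1,\dots,h_m\vdash r_0:T_f[\vec t\,]$. The leaf declares the basic rule
\[
\Delta\vdash f\,\vec t\lra r:T_f[\vec t\,],
\]
where $r$ results from $r_0$ by substituting $\lambda Y_j.\,g_j\,\vec u_j$ for $h_j$, for $j=m,\dots,1$.

The calls must decrease in the following sense. In the context of $\vec u_j$, consider pairs $(a:I\,\vec p\,\vec u)$ whose components are well typed. Identify two pairs if they have the same $I$ and convertible tuples $\vec p\,\vec u\,a$. Let $>$ be the least transitive relation such that
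\[
(c\,\vec p\,\vec a:I\,\vec p\,\vec w_c[\vec p,\vec a])\;>\;(a_z\,\vec b:I_z\,\vec p\,\vec v_z[\vec p,\vec a,\vec b])
\]
for every record $(c,\vec p,\vec a)$ of the leaf, every recursive argument $z$ of $c$, and every well-typed $\vec b:Y_z[\vec p,\vec a]$.

The call comes with a \emph{graph}. Its arcs lead from argument positions of $f$ to argument positions of $g_j$, and they join only positions whose declared types have the form $I\,\vec p\,\vec u$ with $\vec p\,\vec u$ well typed. An arc from $i$ to $k$ may be \emph{weak} if $t_i$ and $(\vec u_j)_k$, paired with their instantiated declared types, are identified. It may be \emph{strict} if the former is greater than the latter. We require that for every infinite sequence of consecutive calls, the concatenation of their graphs contain a path with infinitely many strict arcs.
\end{defi}

The last condition is decidable from the graphs~\cite{LJB01}. It holds for structural and lexicographic recursion.

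\begin{exa}
The case symbols are covered definitions. One splits the last argument and solves the equations for $\vec y$ and $x$. The same cover serves for the usual recursors. Their calls are on the terms $z\,\vec b$, so each call has a strict arc at the last position.
\end{exa}

If a small symbol is presented by an undivided set of rules, we may put all of them into $R$. We then look for a cover whose basic rules are derivable from them, for example as instances up to conversion. Declaring these basic rules does not change conversion.

For first-order symbols we can admit any termination argument. A \emph{data type} is an inductive type of level $0$ without parameters or indices, in a block all of whose constructor arguments have data types. A \emph{numeral} of a data type is a well-typed term built from constructors alone.

\begin{defi}[Total environment]\label{def:total}
An environment $E$ is \emph{total} if each declaration in its signature is one of the following.
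\begin{enumerate}
\item An inductive definition, followed by its case symbols if it is bounded.
\item A covered definition.
\item A symbol $f:D_1\to\dots\to D_n\to D$ over data types, such that every application of $f$ to numerals is convertible in $E$ to a numeral.
\item A \emph{proved rule}. This is a basic rule $\Delta\vdash l\lra r:A$ such that, in $\Delta$ and over the preceding signature, $A$ has a sort, $l$ and $r$ have type $A$, and $\Pi M{:}A\to{*}.\ M\,l\to M\,r$ is inhabited.
\end{enumerate}
There is no condition on $R$.
\end{defi}

The condition in (3) is necessary for canonicity. Proved rules are useful only when $A$ is not in $*$, since otherwise the rule can be put into $R$ without proof.

\section{Consistency of Total Environments}\label{sec:model}

Throughout this section $E$ is a total environment in which $\vdash\true\equiv\false:\bool$ is not derivable. Judgements about closed terms refer to the whole of $E$. We first show that the hypothesis on booleans extends to all bounded types. We then define an interpretation, and show that it is sound for each declaration in turn.

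\begin{lem}[Constructors are free]\label{lem:free}
Let $c,c'$ be constructors of a bounded type $I$. Let $\vec p:P$, $\vec a:Z_c[\vec p]$ and $\vec b:Z_{c'}[\vec p]$ be closed tuples such that
\[
\vec w_c[\vec p,\vec a]\equiv\vec w_{c'}[\vec p,\vec b]:\Theta_I[\vec p]
\quad\text{and}\quad
c\,\vec p\,\vec a\equiv c'\,\vec p\,\vec b:I\,\vec p\,\vec w_c[\vec p,\vec a].
\]
Then $c=c'$ and $\vec a\equiv\vec b:Z_c[\vec p]$.
\end{lem}
\begin{proof}
A case symbol, with any motive and branches, gives convertible results on the two constructor terms and their indices. Take the constant motive $\bool$, with the branch for $c$ returning $\true$ and the others returning $\false$. If $c\ne c'$, we get $\true\equiv\false$. So $c=c'$.

Let $z_k:A$ be a declaration of $Z_c[\vec p]$. Since $I$ is bounded, $A$ has a sort $s_j$ with $j\le\ell$. Put $M=\cn{Case}_{I,j}\,\vec p\,\vec B$, where $B_c=\lambda Z_c[\vec p].\,A$ and the other branches return the closed type $A[\vec a]$. Apply $\cn{case}_{I,j}$ with the motive $M$, with the branch $\lambda Z_c[\vec p].\,z_k$ for $c$, and with the other branches returning $a_k$. The two results are $a_k$ and $b_k$. They are convertible at the type $M\,\vec w_c[\vec p,\vec a]\,(c\,\vec p\,\vec a)$, which is convertible to $A[\vec a]$.
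\end{proof}

\subsection{The Interpretation}

The interpretation is a variant of Coquand's proof-relevant reducibility~\cite{Coq19}, with functions encoded by their traces as in Aczel~\cite{Acz99}. We work in ZFC with inaccessible cardinals $\kappa_1<\kappa_2<\cdots$, one for each sort above $*$.

An \emph{element} is a pair $d=(m,v)$ of a closed pseudoterm $m$ and a set $v=\val(d)$, its \emph{value}. Inside a term, an element stands for its first component. For a closed type $A$ put
\[
(m,v)\sim_A(m',v')\quad\text{iff}\quad{\vdash m\equiv m':A}\ \text{ and }\ v=v'.
\]
Convertible types give the same relation, and we often omit the subscript. An \emph{$A$-set} is a set of elements whose terms have type $A$, closed under $\sim_A$. Let $\U_0$ consist of all sets of elements with value $\emptyset$, and let $\U_i=V_{\kappa_i}$ for $i>0$. Then $\U_i\in\U_{i+1}$ and $\U_i\subseteq\U_{i+1}$. The choice of $\U_0$ is the central point: an object carries no information beyond its term.

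For a set $v$, an element $d$, and a function $\varphi$ on a set $D$ of elements, put
\[
v\cdot d=\{y\mid(d,y)\in v\},\qquad
\Lambda_{d\in D}\,\varphi(d)=\{(d,y)\mid d\in D,\ y\in\varphi(d)\}.
\]
Then $(\Lambda_{d\in D}\varphi(d))\cdot d=\varphi(d)$ for $d\in D$, and the trace of a function with empty values is empty. Elements are applied by $(m,v)\,d=(m\,d,\,v\cdot d)$.

\begin{defi}[Interpretation]
A \emph{valuation} $\rho$ maps variables to elements. Given values $[h]$ for the constants, we define the value $[t]\rho$ and the element $\sem t\rho=(t\rho,[t]\rho)$ by recursion on the pseudoterm $t$. Below, $D$ is the set of elements in $[A]\rho$, and $\rho_d=\rho[x\mapsto d]$.
\begin{align*}
[x]\rho&=\val(\rho(x)), & [t\,u]\rho&=[t]\rho\cdot\sem u\rho,\\
[h]\rho&=[h], & [\lambda x{:}A.t]\rho&=\Lambda_{d\in D}\,[t]\rho_d,
\end{align*}
\[
[s_i]\rho=\{(A,C)\mid{\vdash A:s_i}\text{ and $C\in\U_i$ is an $A$-set}\}.
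\]
The set $[\Pi x{:}A.B]\rho$ consists of the elements $(m,v)$ such that
\begin{itemize}
\item $\vdash m:(\Pi x{:}A.B)\rho$ and $v=\Lambda_{d\in D}\,v\cdot d$;
\item $(m,v)\,d\in[B]\rho_d$ for all $d\in D$;
\item $v\cdot d=v\cdot e$ for all $d,e\in D$ with $d\sim_{A\rho}e$.
\end{itemize}
\end{defi}

The element $\sem t\rho$ depends only on the free variables and the constants of $t$. By induction on $t$ we have
\begin{equation}\label{eq:subst}
\sem{t[u/x]}\rho=\sem t\,\rho[x\mapsto\sem u\rho],
\end{equation}
and likewise for simultaneous substitutions.

A valuation $\rho$ is \emph{valid} for $\Gamma$ if $\vdash x\rho:A\rho$ and $\rho(x)\in[A]\rho$ for all $x{:}A$ in $\Gamma$. We write $\rho\sim\rho'$ if $\rho(x)\sim_{A\rho}\rho'(x)$ for all $x{:}A$ in $\Gamma$. By Lemma~\ref{lem:struct} this is an equivalence on valid valuations. We use the same words for tuples of elements.

An initial part of $\Sigma$, possibly extended by some constants of the next declaration, is \emph{sound} if values have been given to its constants such that
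\begin{itemize}
\item $(h,[h])\in[A]$ for each constant $h:A$;
\item $[l]\tau=[r]\tau$ for each basic rule $\Delta\vdash l\lra r:B$ and each $\tau$ valid for $\Delta$.
\end{itemize}
Nothing is asked of the additional rules.

\begin{lem}[Soundness]\label{lem:sound}
Let $\Gamma\vdash t\equiv u:A$ over a sound signature, and let $\rho\sim\rho'$ be valid for $\Gamma$. Then $\sem t\rho$ and $\sem u\rho$ belong to $[A]\rho$, and $[t]\rho=[u]\rho'$.
\end{lem}
\begin{proof}
By induction on the derivation. Since $\sim$ is reflexive and symmetric, the conclusion implies that $[t]\rho$, $[u]\rho$, $[t]\rho'$ and $[u]\rho'$ are all equal. In particular, for a premise $\Gamma\vdash A:s_i$, the set $[A]\rho=[A]\rho'$ is an $A\rho$-set in $\U_i$. The cases \rn{Var}, \rn{Ax}, \rn{Sym}, \rn{Trans} and \rn{Conv} are now immediate.

In the next four cases put $D=[A]\rho$. If $d,e\in D$ and $d\sim e$, then $\rho_d\sim\rho'_e$ are valid for $\Gamma,x{:}A$. The needed conversions of term components are given by Lemma~\ref{lem:struct}.

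\rn{Prod}. The definitions of the two values use the same set $D$, the same sets $[B]\rho_d$, and convertible types. So the values are equal. This value is closed under $\sim$, because $m\equiv m'$ implies $m\,d\equiv m'\,d$ and each $[B]\rho_d$ is closed under $\sim$. If $j=0$, then for each member $(m,v)$ all the sets $v\cdot d$ are empty. Hence $v$ is empty and the product lies in $\U_0$. If $j>0$, it lies in $\U_{\max(i,j)}$ by inaccessibility.

\rn{Abs}. The two values are equal by the induction hypothesis for the body. By \rn{Beta}, $(\sem{\lambda x{:}A.t}\rho)\,d\sim\sem t\rho_d$, so this element lies in $[B]\rho_d$. Also $[t]\rho_d=[t]\rho_e$ when $d\sim e$. Thus the left side lies in the product. The right side is $\sim$-related to it, and the product is closed under $\sim$ as in the previous case.

\rn{App}. Let $v=[t]\rho=[t']\rho'$, $d=\sem u\rho$ and $e=\sem{u'}\rho'$. Then $d,e\in D$ and $d\sim e$, so $v\cdot d=v\cdot e$. This is the required equality. Moreover $\sem{t\,u}\rho\in[B]\rho_d$, which equals $[B[u/x]]\rho$ by~\eqref{eq:subst}. This set is closed under $\sim$, so it contains $\sem{t'u'}\rho$ too.

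\rn{Beta}. Let $d=\sem u\rho\in D$. Both sides have the value $[t]\rho_d$, and both are $\sim$-related to $\sem t\rho_d\in[B]\rho_d$. By the induction hypotheses for $u$ and $t$, the value is unchanged when $\rho'$ replaces $\rho$.

\rn{Rew}. By the induction hypothesis both sides lie in $[A]\rho$, and their values are unchanged when $\rho'$ replaces $\rho$. It remains to show $[l\delta]\rho=[r\delta]\rho$. If the rule is basic, the valuation $\tau(x)=\sem{x\delta}\rho$ is valid for $\Delta$. The equality then follows from~\eqref{eq:subst} and the soundness of the signature. If the rule is additional, then $[A]\rho\in\U_0$, so both values are empty.
\end{proof}

By induction along $\Gamma$ it follows that a valuation $\sim$-related to a valid one is valid. The next lemma is our way of constructing functions.

\begin{lem}[Abstraction]\label{lem:curry}
Let $\Gamma,\Theta\vdash B:s$ over a sound signature, let $\rho$ be valid for $\Gamma$, and let $\vdash m:(\Pi\Theta.B)\rho$. Let $\varphi$ be a function on the tuples $\vec d$ for which $(\rho,\vec d)$ is valid. Suppose that $\varphi$ is constant on $\sim$-classes and that $(m\,\vec d,\varphi(\vec d))\in[B](\rho,\vec d)$ for all $\vec d$. Then the iterated trace $\Lambda\varphi$ satisfies $(m,\Lambda\varphi)\in[\Pi\Theta.B]\rho$ and $(\Lambda\varphi)\cdot\vec d=\varphi(\vec d)$.
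\end{lem}
\begin{proof}
By induction on the length of $\Theta$. For the last condition on products, let $d\sim e$ be first components. By Lemma~\ref{lem:sound} the same tuples extend $d$ and $e$, and $\varphi(d,-)=\varphi(e,-)$.
\end{proof}

\subsection{Inductive Types}

Consider an inductive definition of level $\ell$ that follows a sound signature. A \emph{family} $J$ assigns an $(I\,\pi\,\vec e)$-set $J(I,\pi,\vec e)\in\U_\ell$ to each $I$ in the block and each tuple $\pi\,\vec e$ valid for $P,\Theta_I$. It must be constant on $\sim$-classes. By Lemma~\ref{lem:curry}, the values $[I]=\Lambda J(I,-)$ make the signature with the new types sound. So we can speak of tuples $\vec a$ that are valid for $Z_c$ under $J$. For such a tuple put
\[
c[\pi,\vec a]=
\begin{cases}
(c\,\pi\,\vec a,\ \emptyset)&\text{if }\ell=0,\\
(c\,\pi\,\vec a,\ \langle c,\val(a_1),\dots,\val(a_k)\rangle)&\text{if }\ell>0.
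\end{cases}
\]
Let $\Phi(J)(I,\pi,\vec e)$ be the set of all $d$ such that
\[
\sem{\vec w_c}(\pi,\vec a)\sim\vec e\quad\text{and}\quad d\sim c[\pi,\vec a]
\]
for some constructor $c$ of $I$ and some $\vec a$ valid under $J$. This set is closed under $\sim$. By Lemma~\ref{lem:sound} it depends only on the class of $\pi\,\vec e$. The block does not occur in $Z^0_c$, $Y_z$, $\vec v_z$ or $\vec w_c$, so $\Phi$ is monotone. For ordinals $\alpha$ put $J_\alpha=\Phi(\bigcup_{\beta<\alpha}J_\beta)$.

\begin{lem}\label{lem:ind}
The $J_\alpha$ are families and are eventually constant. With their limit $J$, and with $[c]$ the trace of $(\pi,\vec a)\mapsto\val(c[\pi,\vec a])$, the signature extended by the definition is sound.
\end{lem}
\begin{proof}
If $\ell=0$, all values are empty. The stages are then families, and they increase within a fixed set.

If $\ell>0$, the definition is bounded. Fix $\pi$. The valid tuples for $Z^0_c$ form a set in $\U_\ell$. For each of them, so do the valid tuples for each $Y_z$. Choose an infinite regular cardinal $\mu<\kappa_\ell$ above the sizes of all these sets. By induction on $\alpha\le\mu$, the union of the sets $J_\alpha(I,\pi,\vec e)$ over all $I$ and $\vec e$ lies in $\U_\ell$. Indeed, each of its values is determined by a constructor, a tuple for $Z_c^0$, and finitely many functions from sets in $\U_\ell$ into the earlier stages. A recursive argument has fewer than $\mu$ applications, so by regularity nothing new appears from stage $\mu$ on.

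In both cases $J=\Phi(J)$. Thus $c[\pi,\vec a]\in[I\,\vec p\,\vec w_c](\pi,\vec a)$ for all valid $\pi\,\vec a$, and Lemma~\ref{lem:curry} applies to $c$.
\end{proof}

The \emph{rank} of $d\in J(I,\pi,\vec e)$ is the least $\alpha$ with $d\in J_\alpha(I,\pi,\vec e)$. It is taken relative to $I$, $\pi$ and $\vec e$, and it depends only on the class of $\pi\,\vec e\,d$.

Call a valid triple $(c,\pi,\vec a)$ \emph{descending} if $a_z\,\vec b$ has smaller rank than $c[\pi,\vec a]$ for every recursive argument $z$ and every valid $\vec b$. The ranks are taken at the types displayed in Definition~\ref{def:covered}.

\begin{lem}\label{lem:inv}\leavevmode
\begin{enumerate}
\item If $d\in J(I,\pi,\vec e)$, there is a descending triple $(c,\pi,\vec a)$ with $\sem{\vec w_c}(\pi,\vec a)\sim\vec e$ and $d\sim c[\pi,\vec a]$.
\item Let $c,c'$ be constructors of a bounded type, and let $\pi\,\vec a$ and $\pi\,\vec b$ be valid. If $\sem{\vec w_c}(\pi,\vec a)\sim\sem{\vec w_{c'}}(\pi,\vec b)$ and $c[\pi,\vec a]\sim c'[\pi,\vec b]$, then $c=c'$ and $\vec a\sim\vec b$.
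\end{enumerate}
\end{lem}
\begin{proof}
For (1), unfold the definition of $J_\alpha$, where $\alpha$ is the rank of $d$. For (2), Lemma~\ref{lem:free} gives $c=c'$ and the conversion of the terms. If $\ell>0$, the values of the arguments are components of the common value. If $\ell=0$, boundedness says that all argument types have sort $*$, so these values are empty.
\end{proof}

\subsection{Function Symbols}

Consider a covered definition that follows a sound signature. A \emph{solution} of a goal is a valuation $\tau$, valid for its context, with the following property. For each equation $(a:A)\doteq(b:B)$, the relations $\sim_{A\tau}$ and $\sim_{B\tau}$ coincide and relate $\sem a\tau$ to $\sem b\tau$. For an equation between tuples this says exactly that their interpretations are $\sim$-related.

A solution is \emph{descending} if it interprets every record as a descending triple. By Lemma~\ref{lem:sound}, being a solution and being descending are invariant under $\sim$.

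\begin{lem}[Covers are exact]\label{lem:cover}
Let $\vec d$ be valid for $\Xi_f$. Then some leaf of the cover of $f$ has a descending solution $\tau$ with $\sem{\vec t\,}\tau\sim\vec d$. If $f$ is large, only one leaf has a solution with $\sem{\vec t\,}\tau\sim\vec d$, and that solution is unique up to $\sim$.
\end{lem}
\begin{proof}
Associate a substitution $\theta$ with each child of a node. It is $[a/x]$ for Solve and the identity otherwise, so the tuple of the child is $\vec t\,\theta$. For a solution $\tau$ of the child, let $\theta\tau$ map each variable $y$ of the parent to $\sem{y\theta}\tau$. Then $\theta\tau$ is a solution of the parent. For Solve this follows from~\eqref{eq:subst}, for Inject from congruence, and for the other steps from the definitions and Lemma~\ref{lem:sound}. We prove two claims for each step.
\begin{enumerate}
\item[(i)] Every descending solution of the parent is $\sim$-related to $\theta\tau$ for some descending solution $\tau$ of some child.
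\item[(ii)] If $f$ is large, and solutions $\tau,\tau'$ of children satisfy $\theta\tau\sim\theta'\tau'$, then the children are the same and $\tau\sim\tau'$.
\end{enumerate}
The lemma follows by applying these claims from the root downwards, since $\vec d$ is a descending solution of the initial goal.

\emph{Split.} For (i), apply Lemma~\ref{lem:inv}(1) to the element assigned to $x$, and extend the solution by $\vec z\mapsto\vec a$. For (ii), the type is bounded because $f$ is large. The solutions $\tau$ and $\tau'$ present $\sim$-related elements, with $\sim$-related parameters and indices, as constructor applications. Lemma~\ref{lem:inv}(2) shows that the constructors are the same and that the arguments are $\sim$-related.

\emph{Solve.} Let $\tau$ be a descending solution of the parent. Then $\tau(x)\sim\sem a\tau$, so $\tau^*=\tau[x\mapsto\sem a\tau]$ is $\sim$-related to $\tau$. Hence $\tau^*$ is a descending solution. By~\eqref{eq:subst} its restriction is a descending solution of the child, and $\theta$ maps this restriction back to $\tau^*$. Claim (ii) follows by restriction.

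\emph{Inject and Clash.} By Lemma~\ref{lem:inv}(2), the parent has the same solutions as the child in the first case, and has no solution in the second.

\emph{Delete and Convert.} By Lemma~\ref{lem:sound}, the solutions do not change.
\end{proof}

\begin{lem}\label{lem:covered}
A sound signature remains sound when a covered definition is added.
\end{lem}
\begin{proof}
An \emph{instance} is a pair $(f,\vec d)$, with $f$ in the block and $\vec d$ valid for $\Xi_f$. Each component of $\vec d$ with a declared inductive type has a rank. Put $(f,\vec d)\succ(g,\vec e)$ if the cover of $f$ has a call to $g$ such that the ranks of $\vec d$ and $\vec e$ are equal along its weak arcs and decrease along its strict arcs. This relation is invariant under $\sim$. It is well founded, since by the size-change condition an infinite chain would give an infinite decreasing sequence of ordinals.

By recursion along $\succ$ we define sets $\varphi(f,\vec d)$, constant on $\sim$-classes, such that
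\begin{equation}\label{eq:phi}
(f\,\vec d,\ \varphi(f,\vec d))\in[T_f]\vec d .
\end{equation}
For the class of $(f,\vec d)$, choose a leaf and a descending solution $\tau_0$ with $\sem{\vec t\,}\tau_0\sim\vec d$, by Lemma~\ref{lem:cover}. We extend $\tau_0$ to the calls of this leaf, one at a time.

Suppose that the extension $\tau_{j-1}$ is valid for $\Delta,h_1,\dots,h_{j-1}$. Let $\vec b$ be valid for $Y_j$, and put $\vec e=\sem{\vec u_j}(\tau_{j-1},\vec b)$. By Lemma~\ref{lem:sound}, $(g_j,\vec e)$ is an instance. Pairs that are identified in Definition~\ref{def:covered} have interpretations of equal rank. Since $\tau_0$ is descending, the relation $>$ strictly decreases the rank. So $(f,\vec d)\succ(g_j,\vec e)$, and $\varphi(g_j,\vec e)$ is already defined and satisfies~\eqref{eq:phi}. By \rn{Beta} and Lemma~\ref{lem:curry}, the element
\[
\bigl((\lambda Y_j.\,g_j\,\vec u_j)\tau_{j-1},\ \ \Lambda_{\vec b}\ \varphi(g_j,\sem{\vec u_j}(\tau_{j-1},\vec b))\bigr)
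\]
lies in the interpretation of the type of $h_j$. Assign it to $h_j$ to obtain $\tau_j$.

Now put $\varphi(f,\vec d)=[r_0]\tau_m$. By Lemma~\ref{lem:sound}, $\sem{r_0}\tau_m$ lies in $[T_f[\vec t\,]]\tau_0=[T_f]\vec d$. The basic rule of the leaf gives
\[
f\,\vec d\equiv(f\,\vec t\,)\tau_0\equiv r\tau_0=r_0\tau_m .
\]
Since $[T_f]\vec d$ is closed under $\sim$, we obtain~\eqref{eq:phi}.

Put $[f]=\Lambda\varphi(f,-)$. By Lemma~\ref{lem:curry}, the signature with the new constants, but without their rules, is sound. Both sides of each new rule are well typed over it. It remains to show $[f\,\vec t\,]\tau=[r]\tau$ for every $\tau$ valid for a leaf. If $f$ is small, both values are empty.

If $f$ is large, Lemma~\ref{lem:cover} shows that this leaf is the one chosen for the class of $\sem{\vec t\,}\tau$, and that $\tau\sim\tau_0$. Extend $\tau$ successively by $h_j\mapsto\sem{\lambda Y_j.\,g_j\,\vec u_j}$. By the definition of $[g_j]$ and by induction on $j$, the $j$-th extension is $\sim$-related to $\tau_j$. Hence, by~\eqref{eq:subst} and Lemma~\ref{lem:sound},
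\[
[r]\tau=[r_0]\tau_m=\varphi(f,\sem{\vec t\,}\tau)=[f\,\vec t\,]\tau.\qedhere
\]
\end{proof}

The size-change condition was used only to show that $\succ$ is well founded. Any well-founded relation on classes of instances that contains the calls would serve equally well.

\begin{lem}\label{lem:other}
A sound signature remains sound when a declaration of kind (3) or (4) in Definition~\ref{def:total} is added.
\end{lem}
\begin{proof}
For a data type $D$, the set $[D]$ consists of the elements $(m,\emptyset)$ with $m$ convertible to a numeral. One inclusion follows from Lemma~\ref{lem:inv}(1), by induction on the block and the rank. The other follows from Lemma~\ref{lem:sound}. So a symbol of kind (3) can be given the value $\emptyset$.

For a proved rule, let $\tau$ be valid for $\Delta$. For $d\in[A]\tau$ put $C_d=[\bool]$ if $\val(d)=[l]\tau$, and $C_d=\emptyset$ otherwise. The element $(\lambda x{:}A\tau.\,\bool,\ \Lambda_d\,C_d)$ lies in $[A\to{*}]\tau$. Apply the interpretation of the given proof to it, and then to $(\true,\emptyset)$. The result belongs to $C_{\sem r\tau}$. So this set is not empty, and $[r]\tau=[l]\tau$.
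\end{proof}

We now drop the standing hypothesis of this section and state the result.

\begin{thm}\label{thm:main}
A total environment is consistent if and only if $\vdash\true\equiv\false:\bool$ is not derivable in it. In that case every closed term of a type $I\,\vec p\,\vec u$, with $\vec p\,\vec u:P,\Theta_I$, is convertible to a term $c\,\vec p\,\vec a$, where $c$ is a constructor of $I$.
\end{thm}
\begin{proof}
Suppose that $\true\equiv\false$. In the context $x:*$ we have
\[
\bool\equiv\cn{Case}_{\bool,0}\ \bool\ x\ \true\equiv\cn{Case}_{\bool,0}\ \bool\ x\ \false\equiv x .
\]
So $\lambda x{:}{*}.\,\true$ has type $\Pi x{:}{*}.\,x$.

Suppose that $\true\not\equiv\false$. By Lemmas~\ref{lem:ind}, \ref{lem:covered} and~\ref{lem:other}, and by induction on its length, the whole signature is sound. If $\vdash t:I\,\vec p\,\vec u$, then $\sem t\in J(I,\sem{\vec p},\sem{\vec u})$ by Lemma~\ref{lem:sound}. Lemma~\ref{lem:inv}(1) gives the constructor term. In particular $\False$ has no closed inhabitant, and therefore neither has $\Pi x{:}{*}.\,x$.
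\end{proof}

\begin{cor}\label{cor:confl}
Let the basic and additional rules of a total environment be conversions of a rewrite system which, together with $\beta$, is confluent on pseudoterms. If $\true$ and $\false$ are normal forms of this system, then the environment is consistent.
\end{cor}
\begin{proof}
By induction on derivations, $\Gamma\vdash t\equiv u:A$ implies that $t$ and $u$ are convertible in the system. Distinct normal forms are not convertible.
\end{proof}

Neither half of totality can be dropped. A symbol $f:\False$ with no rule, or with the rule $f\lra f$, gives an inconsistent environment with confluent rewriting.

\section{Rewriting on Types}\label{sec:types}

Theorem~\ref{thm:main} admits a rule on types only when it is the basic rule of a leaf or when it is proved. In this section we remove the premise $\Gamma\vdash A:*$ from \rn{Rew}, so that additional rules apply at all types. Some condition on types is then needed, since a rule could identify $\bool$ with $\False$. The natural candidate is confluence. We show that it is insufficient in the impredicative calculus and sufficient in the predicative one.

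\subsection{A Confluent Counterexample}

Recall that an orthogonal system, that is, a left-linear one without overlaps, is confluent on pseudoterms together with $\beta$~\cite{KOR93}. The rules for the case symbols are instances of orthogonal rules. These are obtained by replacing the indices, and the parameters under the constructor, by fresh variables.

\begin{prop}\label{prop:counter}
In the calculus of constructions there is an inconsistent total environment with one additional rule on types, in which all rules are instances of an orthogonal system with left-hand sides headed by function symbols.
\end{prop}
\begin{proof}
Declare the following inductive types. The second one has the parameter $Q$ and is bounded.
\begin{align*}
U&:*, & \cn{pack}&:\Pi A{:}{*}.\,(A\to{*})\to U,\\
\cn{Is}&:(U\to{*})\to U\to{*}, & \cn{is}&:\Pi Q{:}U\to{*}.\ \cn{Is}\,Q\,(\cn{pack}\,U\,Q).
\end{align*}
Declare two symbols, in this order:
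\begin{align*}
W&:\Pi Q{:}U\to{*}.\,\Pi u{:}U.\ \cn{Is}\,Q\,u\to U\to{*},\\
\cn{in}&:\Pi Q{:}U\to{*}.\,\Pi u{:}U.\,\Pi i{:}\cn{Is}\,Q\,u.\,\Pi x{:}U.\ Q\,x\to W\,Q\,u\,i\,x .
\end{align*}
Splitting the third argument and solving the two equations gives covered definitions without calls. Their basic rules are
\[
W\,Q\,(\cn{pack}\,U\,Q)\,(\cn{is}\,Q)\lra Q,\qquad
\cn{in}\,Q\,(\cn{pack}\,U\,Q)\,(\cn{is}\,Q)\,x\,z\lra z .
\]
The additional rule is
\[
W\,Q\,(\cn{pack}\,U\,Q')\,i\lra Q'.
\]
The basic rule for $W$ is an instance of it. The rule for $\cn{in}$ is an instance of $\cn{in}\,Q\,u\,(\cn{is}\,Q')\,x\,z\lra z$. These two left-linear rules and the linearized case rules form an orthogonal system.

We now reproduce Russell's paradox, in the manner of~\cite{CP90}. Put
\[
K=\lambda u{:}U.\ \Pi Q{:}U\to{*}.\ \cn{Is}\,Q\,u\to Q\,u\to\False,\qquad k=\cn{pack}\,U\,K .
\]
The term $n=\lambda h{:}K\,k.\ h\,K\,(\cn{is}\,K)\,h$ has type $K\,k\to\False$. For $i:\cn{Is}\,Q\,k$ and $z:Q\,k$, the term $\cn{in}\,Q\,k\,i\,k\,z$ has type $W\,Q\,k\,i\,k$. The additional rule converts this type to $K\,k$. Hence $m=\lambda Q\,i\,z.\ n\,(\cn{in}\,Q\,k\,i\,k\,z)$ has type $K\,k$, and $n\,m:\False$. Case analysis on $\False$ gives an inhabitant of $\Pi x{:}{*}.\,x$.
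\end{proof}

The same paradox shows why Inject is restricted to bounded types. If it could be applied to $\cn{pack}$, then a symbol of type
\[
\Pi Q\,Q'.\ \cn{Is}\,Q\,(\cn{pack}\,U\,Q')\to\Pi x{:}U.\ Q\,x\to Q'\,x
\]
would have a cover with one leaf, which returns the last argument. This symbol could take the place of $\cn{in}$, and its rule is again an instance of an orthogonal one.

\subsection{The Predicative Calculus}

Call a pseudoterm \emph{rigid} if it is a sort, a product, or an inductive type or constructor applied to arguments. Let $\approx$ be a congruence on pseudoterms that is closed under substitution. It has \emph{no confusion} if $\approx$-related rigid terms have the same form, the same head and $\approx$-related components. This holds for the conversion of any confluent system whose rules, other than $\beta$, have left-hand sides headed by function symbols.

\begin{thm}\label{thm:pred}
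Let $E$ be a total environment of the predicative calculus, with additional rules applied at all types. If $\beta$ and the rules of $E$ are contained in a congruence $\approx$ with no confusion, then $E$ is consistent. In particular this holds when they are conversions of a confluent system as above.
\end{thm}
\begin{proof}
By induction on derivations, $\Gamma\vdash t\equiv u:A$ implies $t\approx u$. We use a model in the style of Allen~\cite{All87}, in which the meaning of a type is determined by its $\approx$-class.

By induction on $\ell$, define $A\Downarrow_\ell C$ as the least relation between closed pseudoterms and sets of closed pseudoterms that satisfies these clauses.
\begin{enumerate}
\item If $A\approx s_k$ with $k<\ell$, then $A\Downarrow_\ell\{B\mid B\Downarrow_k D\text{ for some }D\}$.
\item Let $A\approx\Pi x{:}B.B'$, $B\Downarrow_\ell D$, and $B'[b/x]\Downarrow_\ell D_b$ for all $b\in D$. Then
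\[
A\Downarrow_\ell\{m\mid m\,b\in D_b\text{ for all }b\in D\}.
\]
\item Let $A\approx I\,\vec p\,\vec u$. Consider the contexts $Z^0_c[\vec p]$ and $(Z^0_c,Y_z)[\vec p]$ of the block. Suppose that each of their types, instantiated by members of the sets of the preceding types, is related by $\Downarrow_\ell$ to a set. This determines which tuples are valid for these contexts. Then $A\Downarrow_\ell C(I,\vec u)$, where $C$ is the least family with the following property. For a constructor $c$ of a type $I'$ of the block, $m\in C(I',\vec u')$ whenever
\begin{itemize}
\item $m\approx c\,\vec p\,\vec a$ and $\vec u'\approx\vec w_c[\vec p,\vec a]$;
\item the non-recursive part of $\vec a$ is valid;
\item $a_z\,\vec b\in C(I_z,\vec v_z[\vec p,\vec a,\vec b])$ for all recursive $z$ and all valid $\vec b$.
\end{itemize}
\end{enumerate}
These relations increase with $\ell$, and they and their sets are closed under $\approx$.

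We claim that $A\Downarrow_\ell C$, $A'\Downarrow_{\ell'}C'$ and $A\approx A'$ imply $C=C'$. The proof is by induction on the first derivation. As there is no confusion, the second derivation ends with the same clause, applied to $\approx$-related components. In clause (1) the sort is the same. In clauses (2) and (3) the induction hypothesis identifies the sets in the premises one after another, and so the resulting sets agree. Call $A$ \emph{good} if it is related to a set, and write $|A|$ for that set.

A closing substitution $\sigma$ is \emph{valid} for $\Gamma$ if $A\sigma$ is good and $x\sigma\in|A\sigma|$ for all $x{:}A$ in $\Gamma$. Suppose that every constant $h:A$ of a signature has a good type and lies in $|A|$. We claim that if $\Gamma\vdash t\equiv u:A$ over this signature and $\sigma$ is valid, then $A\sigma$ is good and $t\sigma\in|A\sigma|$. It follows that $u\sigma\in|A\sigma|$ too, because $t\approx u$. The proof is by induction on the derivation.
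\begin{itemize}
\item \rn{Var} holds by assumption, and \rn{Ax} by clause (1).
\item \rn{Prod} follows from clause (2) with $\ell=\max(i,j)$. This is where predicativity is used.
\item In \rn{Abs}, \rn{App} and \rn{Beta}, the premises on $A$ and $B$ show that the product is good and that its set is given by clause (2). The conclusions follow by closure under $\approx$.
\item \rn{Sym}, \rn{Trans} and \rn{Conv} follow from invariance under $\approx$.
\item In \rn{Rew}, the conclusion is the induction hypothesis for $l\delta:A$.
\end{itemize}

It remains to establish the assumption on constants, by induction on the signature. Their types are good by the last claim. Every inductive definition is bounded. So for valid $\vec p\,\vec u$ the same claim supplies the premises of clause (3) at the level of $I$, and $I\,\vec p\,\vec u\in|s_\ell|$. Constructors lie in the sets of their types by the definition of $C$. Symbols over data types are treated as in Lemma~\ref{lem:other}, and proved rules declare no constant.

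For a covered definition, take ranks to be the stages in the generation of $C$. Call a valid substitution a solution of a goal if it makes the two sides of each equation $\approx$-related. Claim (i) in the proof of Lemma~\ref{lem:cover} then holds with $\approx$ in place of $\sim$. For Split it holds by clause (3). For Inject and Clash it holds because there is no confusion. For the other steps it holds because validity and ranks are invariant under $\approx$.

Define $\succ$ as in Lemma~\ref{lem:covered}. We show $f\,\vec d\in|T_f[\vec d]|$ for valid $\vec d$ by induction along $\succ$. Choose a leaf and a descending solution $\tau$ with $\vec t\,\tau\approx\vec d$. All its calls are to smaller instances, so the terms $\lambda Y_j.\,g_j\,\vec u_j$ successively extend $\tau$ to a valid substitution $\tau_m$. Then $f\,\vec d\approx r_0\tau_m\in|T_f[\vec d]|$.

Finally $|\False|$ is empty. So neither $\False$ nor $\Pi x{:}{*}.\,x$ has a closed inhabitant.
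\end{proof}

The proof uses the premise $A\equiv B$ of \rn{Conv} only through $A\approx B$. So Theorem~\ref{thm:pred} also holds for the calculus with untyped conversion $\approx$, and for every typed restriction of it.

\section{More Examples}

\subsection{Commutativity}

The definition of addition in Section~\ref{sec:informal} is covered. Its six rules are left-linear, and they are confluent as a first-order system. Indeed, they preserve the number of successors and the multiset of variables. Every term reduces to successors applied to $\cn O$ or to a sum of variables, and two sums of the same variables reduce to each other.

The rules overlap neither with $\beta$ nor with the linearized case rules. Since all of these are left-linear, their union is confluent on pseudoterms~\cite{vO94}. Corollary~\ref{cor:confl} gives consistency, although strong normalization fails and no rule has been proved.

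\subsection{Dependent Pattern Matching}

The eliminator of heterogeneous equality, Streicher's axiom K and uniqueness of identity proofs, as defined in~\cite[Section~6]{WC08}, are covered definitions. Their covers use only Split, Solve, Delete and Convert. The tree rotation of~\cite[Section~2]{WC08} is covered too. The typing of its last right-hand side uses additional rules for addition, which Definition~\ref{def:covered} permits.

Preservation of reducibility plays no role. Consider the following variant of an example from~\cite[Section~5.1]{WC08}, where \texttt{or} is defined by its truth table.
\begin{verbatim}
  Inductive I : bool -> Set := C : forall b:bool, I (or b b).
  Symbol f : forall b:bool, I b -> bool
  Basic rules
    f (or b b) (C b)  -->  b
\end{verbatim}
This definition is not complete in the sense of~\cite{WC08}, because the rule does not match \texttt{f true (C true)}. It is covered, by one splitting. The rule is an instance of the orthogonal rule \texttt{f x (C b) --> b}, so the environment is consistent.

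\subsection{Irrelevance of Type Arguments}

Additional rules need not look like rewrite rules. In the calculus of constructions, take any inductive definitions with their case symbols, and add
\[
B:*,\ F:{*}\to B,\ X:*,\ Y:*\ \vdash\ F\,X\lra F\,Y .
\]
This is a form of the axiom C of Longo, Milsted and Soloviev~\cite{LMS93}.

Use the usual classification of well-typed terms into kinds, type constructors and objects. Erase the annotations in an object, and replace its maximal subterms that are type constructors by one fixed constant. The two sides of each instance of the new rule have the same erasure. Every other conversion of objects erases to a conversion by $\beta$ and the linearized case rules. So $\true\not\equiv\false$, and Theorem~\ref{thm:main} gives consistency and canonicity. The untyped calculus used in this check has no logical content of its own.

\section{Conclusions and Related Work}

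We have shown that, once the function symbols are total, arbitrary rules on objects are logically consistent exactly when they keep the two booleans apart. For rules on types, confluence gives consistency in the predicative calculus and does not give it in the calculus of constructions.

The closest work is that of Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz. From~\cite{WC08} we take the problem, the use of splitting and the route through canonicity. In~\cite{WC10} they study whether additional rules are inductive consequences of a complete subset, in systems that are terminating and confluent. Cockx, Piessens and Devriese~\cite{CPD14} allow overlapping clauses under completeness, termination and confluence checks. Blanqui~\cite{Bla03} proves termination modulo linear equations with finite equivalence classes, which include commutativity. First-order theories have been built into conversion in~\cite{BJS07,JS17}. In all these works the form of the equations is restricted, whereas our additional rules are arbitrary.

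Cockx, Tabareau and Winterhalter~\cite{CTW21} allow non-terminating rules, give a confluence criterion for them, and obtain consistency when the rules are provable. Our proved rules follow their idea. For total symbols, Corollary~\ref{cor:confl} and Theorem~\ref{thm:pred} show that the confluence check already makes the proofs unnecessary, on objects in the impredicative calculus and at all levels in the predicative one. Carneiro et al.~\cite{Car26} prove disjointness and injectivity of type formers for typed conversion by domain theory, even in logically inconsistent calculi. Methods of this kind may offer another way to verify the hypothesis of Theorem~\ref{thm:main}.

The idea that equations over completely defined functions are true unless they identify distinct values is the first-order method of proof by consistency~\cite{Mus80,HH82}. Theorem~\ref{thm:main} can be read as its counterpart for a logic whose typing depends on the equations. Without large elimination, equations between objects can be handled by proof irrelevance~\cite{Bar98}, so it is large elimination that makes the question delicate.

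Our model is adapted from Coquand's~\cite{Coq19}. He keeps witnesses of reducibility so that he need not know in advance that the booleans are distinct. We use the opposite observation: when they are distinct, the witnesses can be discarded at all types in $*$, and then no equation between objects can fail. Size-change termination was used for normalization of dependent pattern matching by Wahlstedt~\cite{Wah07}.

Some questions remain. We have no exact criterion for rules on types, and we have not proved Theorem~\ref{thm:main} for untyped conversion. As in~\cite{WC08}, the environments contain no axioms. Finally, our results say nothing about decidability of type checking, for which the rules must still be restricted.

\end{document}
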